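\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\tT}{\tilde{T}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE \bf Minimal supporting subtrees for polymers\\[1mm] by greedy selection}
\vspace{0.5cm}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{quote}{\small {\bf Abstract: }
M\"orters and Ortgiese determined the growth rate of the smallest subtree that carries the free
energy of a directed polymer on a disordered tree, and showed that at low temperatures one ray is
enough. We give a short, self-contained proof of both results from a single construction. The tree
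is cut into blocks of $1,2,3,\ldots$ generations, and a prescribed number of the best polymers is
kept at the end of each block. The growth rate is then deterministic, and one application of
Chebyshev's inequality controls the energy of all polymers kept. The formula for the free energy
and the sharp threshold for $\varrho$-percolation follow from the same argument.
}
\end{quote}

\section{Introduction and main results}

This paper gives an elementary proof of the localisation theorems of M\"orters and
Ortgiese~\cite{MO08} for the polymer model of Derrida and Spohn~\cite{DS88}. The only limit
theorems we use are the law of large numbers and the Borel--Cantelli lemma. In particular, nothing
is assumed from the theory of branching processes, and no martingale or ergodic theory is needed.
\smallskip

To describe the model, fix $d\ge 2$ and let $T$ be the tree with root $\rho$ in which every vertex
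has $d$ children. Let $T_n$ be its $n$th generation. A vertex $v\in T_n$ stands for the
\emph{polymer} $(v_0,\ldots,v_n)$ leading from $v_0=\rho$ to $v_n=v$. An infinite line of descent
$\xi=(\xi_0,\xi_1,\ldots)$ from the root is a \emph{ray}. A \emph{subtree} is a set $\tT\subset T$
that contains the ancestors of each of its vertices, and we write $\tT_n=\tT\cap T_n$.
\smallskip

The \emph{disorder} consists of independent copies $V(v)$, $v\in T$, of a non-degenerate random
variable~$V$ such that
\[ \la(\beta)=\log\E\big[e^{\beta V}\big]<\infty \qquad\mbox{for all }\beta\in\R . \]
For $v\in T_n$, $A\subset T_n$ and an inverse temperature $\beta>0$ we put
\[ S(v)=\sum_{j=1}^n V(v_j), \qquad Z(A,\beta)=\sum_{v\in A}e^{\beta S(v)} . \]
The \emph{partition function} is $Z_n(\beta)=Z(T_n,\beta)$ and the \emph{free energy} is
$\phi(\beta)=\lim_{n\to\infty}\frac1n\log Z_n(\beta)$.
\smallskip

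The behaviour of the model is governed by the functions
\[ \psi(\beta)=\la(\beta)+\log d \qquad\mbox{and}\qquad f(\beta)=\psi(\beta)-\beta\la'(\beta). \]
As $\la$ is smooth with $\la''>0$, and $f'(\beta)=-\beta\la''(\beta)$, the function $f$ decreases
strictly on $[0,\infty)$ from $f(0)=\log d$. We write $\bc$ for its positive zero, with
$\bc=\infty$ if there is none. It is known, see~\cite{DS88, BPP93}, that almost surely
\begin{equation}\label{free}
\phi(\beta)=\begin{cases} \psi(\beta) & \mbox{if }\beta<\bc,\\
\beta\la'(\bc)=\frac{\beta}{\bc}\,\psi(\bc) & \mbox{if }\beta\ge\bc. \end{cases}
\end{equation}
We do not use this fact: the existence and the value of the limit come out of our proofs.
\smallskip

The main result of~\cite{MO08} says that in the \emph{weak disorder phase} $\beta<\bc$ it takes
$e^{nf(\beta)+o(n)}$ polymers to carry the free energy, and that they can be arranged in a tree.

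\begin{thm}[M\"orters and Ortgiese]\label{subtree}
Suppose $0<\beta<\bc$. The following hold almost surely.
\begin{itemize}
\item[(a)] Some subtree $\tT\subset T$ satisfies
\[ \lim_{n\to\infty}\frac1n\log|\tT_n|=f(\beta)<\log d \qquad\mbox{and}\qquad
\lim_{n\to\infty}\frac1n\log Z(\tT_n,\beta)=\phi(\beta). \]
\item[(b)] For all sequences of non-empty sets $A_n\subset T_n$,
\[ \limsup_{n\to\infty}\frac1n\log|A_n|<f(\beta) \qquad\mbox{implies}\qquad
\limsup_{n\to\infty}\frac1n\log Z(A_n,\beta)<\phi(\beta). \]
\end{itemize}
\end{thm}

\begin{rem}
The subtree can be taken without leaves, and the exceptional null set can be taken to be the same
for all $\beta\in(0,\bc)$, see Remark~\ref{extras}.
\end{rem}

The second result of~\cite{MO08} covers the critical point and the \emph{strong disorder phase},
where the subtree shrinks to one ray.

\begin{thm}[M\"orters and Ortgiese]\label{ray}
Suppose $\bc<\infty$. Almost surely, some ray $\xi$ has the following property. Whenever
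$\beta\ge\bc$ and $\xi_n\in A_n\subset T_n$ for all $n$,
\[ \lim_{n\to\infty}\frac1n\log Z(A_n,\beta)=\beta\lim_{n\to\infty}\frac{S(\xi_n)}{n}=\phi(\beta). \]
\end{thm}

The third result is an application to percolation. Let the edges of $T$ be open independently with
probability $p\in(0,1)$. Then \emph{$\varrho$-percolation} is the event that, along some ray, the
proportion of open edges among the first $n$ has lower limit at least~$\varrho$.

\begin{thm}[M\"orters and Ortgiese]\label{perc}
Let $\varrho\in(0,1]$ and let $\pc$ be the unique number in $(0,\varrho)$ with
\[ d\,\pc^{\varrho}(1-\pc)^{1-\varrho}=\varrho^{\varrho}(1-\varrho)^{1-\varrho}, \]
where $0^0=1$. The probability of $\varrho$-percolation is one if $p\ge\pc$ and zero if $p<\pc$.
\end{thm}

The proof of Theorem~\ref{subtree} in~\cite{MO08} starts from \eqref{free} and from the positivity
of a martingale limit, due to Kahane and Peyri\`ere~\cite{KP76} and Biggins~\cite{Bi77a}. It then
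develops ergodic theory for the infinite volume Gibbs measure and a multifractal spectrum.
Theorem~\ref{ray} is obtained separately, from a spine conditioned to stay below a line, and a
further spine construction is needed for Theorem~\ref{perc}. Attia and
Barral~\cite[Theorem~1.4]{AB14} extended the results on supporting subtrees to general branching
random walks, as a consequence of a multifractal analysis based on inhomogeneous Mandelbrot measures.
Both papers also give information on limiting measures and Hausdorff dimensions, which we do not
recover.
\smallskip

Our proof draws on two older ideas. The first is to observe the tree in blocks of generations and to
estimate the mean number of good blocks by large deviations. With blocks of fixed length this is
the method of embedded Galton--Watson processes, see Kingman~\cite{Ki75} and Biggins~\cite{Bi77b},
and Lyons and Pemantle~\cite{LP92} for general trees. The second is to keep only a prescribed number
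of the best individuals, as in the model of Brunet and Derrida~\cite{BD97} analysed by B\'erard and
Gou\'er\'e~\cite{BG10}. The closest work in this direction is by Mallein~\cite{Ma17}, who lets the
population grow like $\exp(an^{1/3})$. His estimates are much finer than Theorem~\ref{ray} requires,
and rest on small deviation theory and a coupling with a killed branching random walk.
\smallskip

What we add is a choice of scales that makes the analysis immediate. We select at the ends of blocks
of length $k=1,2,\ldots$, judge polymers by their last block only, and keep at least $k!$ of them.
As the blocks get longer, we reach the exact exponents, even at criticality. As the population is
far larger than the number $d^k$ of continuations of one polymer, the number of good continuations
is concentrated at its mean. Correlations between overlapping polymers never have to be computed.
\smallskip

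The paper is organised as follows. Section~\ref{prelim} proves two standard first moment estimates.
Section~\ref{selection} contains the construction. Theorems~\ref{subtree}, \ref{ray} and~\ref{perc}
are deduced from it in Sections~\ref{weak}, \ref{strong} and~\ref{percolation}, respectively.

\section{Preliminaries}\label{prelim}

All our upper bounds come from the following lemma.

\begin{lemma}\label{upper}
For each $t>0$, almost surely, $\limsup_{n\to\infty}\frac1n\log Z_n(t)\le\psi(t)$.
\end{lemma}

\begin{proof}
Since $\E Z_n(t)=e^{n\psi(t)}$, the series $\sum_{n\ge1} n^{-2}e^{-n\psi(t)}Z_n(t)$ has finite mean.
Its terms are therefore almost surely bounded.
\end{proof}

The next lemma is the lower bound of Cram\'er's theorem, with its usual proof, for a walk that has
to stay above a line. Let $(S_j \colon j\ge0)$ be a random walk with $S_0=0$ and steps distributed
as~$V$, and put
\[ q_k(a)=\p\{S_j\ge ja \mbox{ for } j=1,\ldots,k\}. \]

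\begin{lemma}\label{cramer}
If $t>0$ and $a<\la'(t)$, then $\liminf_{k\to\infty}\frac1k\log\big(d^kq_k(a)\big)\ge f(t)$.
\end{lemma}

\begin{proof}
Under $\p^*$ let the steps be independent with law $e^{tx-\la(t)}\,\p\{V\in dx\}$, which has
mean~$\la'(t)$. By the law of large numbers, $\p^*$-almost surely the sequence $S_j-ja$ tends to
infinity, and so attains its minimum. Hence $\p^*$-almost surely one of the events
\[ \{S_{m+j}-S_m\ge ja \mbox{ for all } j\ge1\},\qquad m=0,1,2,\ldots, \]
occurs. These events have a common probability $c$, which must thus be positive. On the first $k$
steps, $\p$ has density $e^{k\la(t)-tS_k}$ with respect to $\p^*$. Restricting to $S_k\le ka'$, for
some $a'>\la'(t)$, gives
\[ q_k(a)\ge e^{k(\la(t)-ta')}\big(c-\p^*\{S_k>ka'\}\big). \]
The last probability tends to zero as $k\to\infty$. So the lower limit in question is at least
$\psi(t)-ta'$, and we let $a'\downarrow\la'(t)$.
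\end{proof}

\section{Greedy selection in growing blocks}\label{selection}

For $0\le h<\log d$ define
\[ \alpha(h)=\sup\{\la'(t) \colon t>0,\ f(t)>h\}. \]
As $f$ is strictly decreasing and $\la'$ is continuous and increasing,
\begin{equation}\label{alpha}
\alpha(f(\beta))=\la'(\beta)\qquad\mbox{for every finite }\beta\in(0,\bc].
\end{equation}
All our lower bounds come from the following proposition.

\begin{prop}\label{main}
For every $h\in[0,\log d)$ there is a random subtree $\tT$ such that, almost surely,
\[ \lim_{n\to\infty}\frac1n\log|\tT_n|=h \qquad\mbox{and}\qquad
\liminf_{n\to\infty}\frac1n\min_{v\in\tT_n}S(v)\ge\alpha(h). \]
\end{prop}

\begin{proof}
\emph{The construction.} Let $n_0=0$, $N_0=1$ and, for $k\ge1$,
\[ n_k=1+2+\cdots+k,\qquad b_k=\min\big\{d^k,\lceil ke^{hk}\rceil\big\},\qquad N_k=b_1\cdots b_k. \]
We choose sets $R_k\subset T_{n_k}$ of size $N_k$, starting from $R_0=\{\rho\}$. The
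\emph{candidates} at stage $k$ are the $d^kN_{k-1}$ descendants of $R_{k-1}$ in generation $n_k$.
The \emph{score} of a candidate $v$ is the lowest running average of the weights in its last block,
\[ \min_{1\le j\le k}\ \frac1j\sum_{i=1}^j V(v_{n_{k-1}+i}). \]
Let $R_k$ consist of the $N_k$ candidates with the highest scores, ties being broken by a fixed
ordering of~$T$. There are enough candidates because $b_k\le d^k$. Let $\tT$ consist of the vertices
of $\bigcup_k R_k$ and their ancestors.
\smallskip

\emph{The growth rate.} If $n_{k-1}<n\le n_k$, then $\tT_n=\{v_n \colon v\in R_k\}$, so that
$d^{-k}N_k\le|\tT_n|\le N_k$. Since $e^{hj}\le b_j\le 2je^{hj}$ for all $j$, we get
\[ d^{-k}e^{hn_k}\le|\tT_n|\le(2k)^ke^{hn_k}. \]
As $0\le n_k-n<k=O(\sqrt n)$, the first claim holds for every realisation of the disorder.
\smallskip

\emph{The weights.} Fix $a<\alpha(h)$, so that $a<\la'(t)$ for some $t>0$ with $f(t)>h$. By
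Lemma~\ref{cramer},
\begin{equation}\label{enough}
d^kq_k(a)\ge 2b_k\qquad\mbox{for all large }k.
\end{equation}
Call a candidate \emph{good} if its score is at least $a$, and let $X_k$ be the number of good
candidates at stage~$k$. The set $R_{k-1}$ is determined by the weights up to generation $n_{k-1}$.
The scores at stage $k$ use only later weights, and disjoint families of them below different
vertices of $R_{k-1}$. Hence $X_k$ is distributed as a sum of $N_{k-1}$ independent random variables,
each with values in $[0,d^k]$ and mean $d^kq_k(a)$. The variance of such a variable is at most $d^k$
times its mean. Using \eqref{enough} and $b_j\ge j$ we find, for large $k$,
\[ \operatorname{Var}X_k\le d^k\,\E X_k \qquad\mbox{and}\qquad \E X_k\ge 2N_k\ge 2\,k!\,. \]
Chebyshev's inequality now gives
\begin{equation}\label{cheb}
\p\{X_k<N_k\}\le\p\big\{X_k<\tfrac12\E X_k\big\}\le\frac{4d^k}{\E X_k}\le\frac{2d^k}{k!}.
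\end{equation}
This is summable. So, almost surely, there is $K$ such that for all $k>K$ we have $X_k\ge N_k$,
which means that every vertex of $R_k$ is good.

Let $v\in\tT_n$ with $n>n_K$, and cut its path beyond generation $n_K$ at the generations $n_k$.
Each piece is an initial segment, possibly all, of the last block of a good candidate, and so has
average weight at least $a$. Therefore
\[ S(v)\ge\min_{u\in R_K}S(u)+a(n-n_K), \]
and the lower limit in the proposition is almost surely at least $a$. The tree $\tT$ does not depend
on~$a$, so we may let $a\uparrow\alpha(h)$ along a sequence.
\end{proof}

\section{Supporting subtrees in the weak disorder phase}\label{weak}

Throughout this section $0<\beta<\bc$.

\begin{proof}[Proof of Theorem~\ref{subtree}(a)]
Take the tree of Proposition~\ref{main} with $h=f(\beta)$, and note that
\[ |\tT_n|\,\exp\Big(\beta\min_{v\in\tT_n}S(v)\Big)\le Z(\tT_n,\beta)\le Z_n(\beta). \]
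By the proposition and~\eqref{alpha}, the left hand side has lower exponential rate at least
$f(\beta)+\beta\la'(\beta)=\psi(\beta)$. By Lemma~\ref{upper}, the right hand side has upper
exponential rate at most $\psi(\beta)$. Hence $\frac1n\log Z(\tT_n,\beta)$ and
$\frac1n\log Z_n(\beta)$ both converge to $\psi(\beta)$ almost surely. This proves~(a), together
with the first line of~\eqref{free}.
\end{proof}

The converse is a standard convexity argument.

\begin{proof}[Proof of Theorem~\ref{subtree}(b)]
We work on the almost sure event that $\phi(\beta)=\psi(\beta)$ and the bound of Lemma~\ref{upper}
holds for all rational $t>0$. Let $A_n\subset T_n$ be any non-empty sets with
$r:=\limsup\frac1n\log|A_n|<f(\beta)$. For rational $t>\beta$, H\"older's inequality gives
$Z(A_n,\beta)\le|A_n|^{1-\beta/t}Z_n(t)^{\beta/t}$, and hence
\[ \limsup_{n\to\infty}\frac1n\log Z(A_n,\beta)\le
g(t):=\Big(1-\frac\beta t\Big)r+\frac\beta t\,\psi(t). \]
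Now $g(\beta)=\phi(\beta)$ and $g'(\beta)=(r-f(\beta))/\beta<0$. Thus $g(t)<\phi(\beta)$ for all
$t>\beta$ close enough to~$\beta$.
\end{proof}

\begin{rem}\label{extras}
Two refinements, which are not used below, cost little extra work.
\begin{itemize}
\item \emph{No leaves.} Extend each leaf of $\tT$ by one infinite line of descent. The $n$th
generation then has between $|\tT_n|$ and $\sum_{j\le n}|\tT_j|$ vertices, and its contribution to
the partition function lies between $Z(\tT_n,\beta)$ and $Z_n(\beta)$. Both limits in
Theorem~\ref{subtree}(a) are unchanged.
\item \emph{All temperatures at once}, as in~\cite{AB14}. The first $k$ stages of the construction
depend on $h$ only through $(b_1,\ldots,b_k)$. This vector is nondecreasing in $h$ and its entries
sum to at most $2d^k$, so it takes at most $2d^k$ values. For rational $h_0\in[0,\log d)$ and
$a<\alpha(h_0)$, \eqref{enough} holds uniformly in $h\le h_0$. By~\eqref{cheb}, for large $k$ the
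probability that $X_k<N_k$ for some $h\le h_0$ is at most $4d^{2k}/k!$, which is still summable. As
$a<\alpha(h)$ implies $a<\alpha(h_0)$ for some rational $h_0>h$, Proposition~\ref{main} holds almost
surely for all $h$ together. Lemma~\ref{upper} passes from rational $t$ to all $t>0$ by convexity of
$\log Z_n$. Hence Theorem~\ref{subtree} holds almost surely for all $\beta\in(0,\bc)$ together.
\end{itemize}
\end{rem}

\section{A supporting ray at and below the critical temperature}\label{strong}

The critical case is the case $h=0$ of our construction, in which exactly $k!$ polymers are kept in
generation $k(k+1)/2$. The tree $\tT$ is infinite and locally finite, so by K\H{o}nig's lemma it
contains a ray~$\xi$. By Proposition~\ref{main}, almost surely,
\begin{equation}\label{fast}
\liminf_{n\to\infty}\frac{S(\xi_n)}{n}\ge\alpha(0).
\end{equation}
This holds whether or not $\bc$ is finite.

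\begin{proof}[Proof of Theorem~\ref{ray}]
Since $f(\bc)=0$, we have $\psi(\bc)=\bc\la'(\bc)$ and, by~\eqref{alpha}, $\alpha(0)=\la'(\bc)$.
We work on the almost sure event that \eqref{fast} holds and the bound of Lemma~\ref{upper} holds
for $t=\bc$. If $\beta\ge\bc$ and $\xi_n\in A_n\subset T_n$, then
\[ e^{\beta S(\xi_n)}\le Z(A_n,\beta)\le Z_n(\beta)\le Z_n(\bc)^{\beta/\bc}, \]
where the last step uses $\sum x_i^s\le(\sum x_i)^s$ for $x_i\ge0$ and $s\ge1$. The first term has
lower exponential rate at least $\beta\la'(\bc)$, and the last has upper exponential rate at most
$\beta\la'(\bc)$. So all four terms have exactly this rate. This proves the theorem, together with
the second line of~\eqref{free}.
\end{proof}

\section{The threshold for $\varrho$-percolation}\label{percolation}

Let $V(v)=1$ if the edge from $v$ to its parent is open, and $V(v)=0$ otherwise. The weight of the
root plays no role. Then $S(\xi_n)$ counts the open edges among the first $n$ edges of a ray $\xi$.

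\begin{proof}[Proof of Theorem~\ref{perc}]
Almost surely, every ray satisfies $\limsup S(\xi_n)/n\le\alpha(0)$. If $\bc<\infty$, this follows
from $e^{\bc S(\xi_n)}\le Z_n(\bc)$ and Lemma~\ref{upper}. If $\bc=\infty$ it is trivial, as then
$\alpha(0)=\sup\la'=1$. In view of~\eqref{fast}, $\varrho$-percolation has probability one if
$\varrho\le\alpha(0)$, and probability zero otherwise.

It remains to express this condition in terms of $p$. The function $\la'(t)=pe^t/(pe^t+1-p)$ maps
$(0,\infty)$ onto $(p,1)$, and substitution gives $f(t)=\log d-I_p(\la'(t))$, where
\[ I_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}, \qquad 0\log 0=0. \]
Thus $\alpha(0)=\sup\{x\in(p,1) \colon I_p(x)<\log d\}$. On $[p,1]$ the function $I_p$ is continuous
and increases strictly from zero. Hence $\varrho\le\alpha(0)$ if and only if $\varrho\le p$ or
$I_p(\varrho)\le\log d$.

Finally, $p\mapsto I_p(\varrho)$ has derivative $(p-\varrho)/(p(1-p))$, and decreases strictly from
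infinity to zero on $(0,\varrho)$. So $I_p(\varrho)=\log d$ has exactly one solution
$p\in(0,\varrho)$, and exponentiating shows that this is the equation defining $\pc$. We conclude
that $\varrho\le\alpha(0)$ if and only if $p\ge\pc$.
\end{proof}

\end{document}
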